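\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathfrak T}
\newcommand{\V}{\mathfrak V}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\tz}{\mathfrak t^2_{\mathbb Z}}
\newcommand{\cy}{\rvert_{\sigma=0}}

\title{The tropological vertex without the Calabi--Yau condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.} Do and Parker showed that the topological vertex is annihilated by a quantum torus Lie algebra. The topological vertex is the specialisation of the fully equivariant Gromov--Witten vertex of $\C^3$ to torus weights that sum to zero. In this paper, we remove that condition on the weights. We prove that the equivariant vertex with three arbitrary legs is the image of the topological vertex under an explicit dynamical twist, written in the generators of the quantum torus Lie algebra. It follows that the symmetries deform to all weights and characterise the equivariant vertex. Finally, we extend the twist and the symmetries to every smooth semi-projective toric Calabi--Yau threefold, equipped with its full three-dimensional torus.

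\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The topological vertex $\T$ of Aganagic, Klemm, Mari\~no and Vafa~\cite{AKMV} was defined mathematically by Li, Liu, Liu and Zhou~\cite{LLLZ}. It records relative Gromov--Witten invariants of a partial compactification of $\C^3$, computed by localisation with tangent weights $s_1,s_2,s_3$ for which
\[
\sigma:=s_1+s_2+s_3
\]
vanishes. The same definition with arbitrary weights gives the equivariant vertex $\V$. It has infinitely many poles as a function of the weights, and it is the vertex needed for toric threefolds that are not Calabi--Yau.

Let $\tz=\{v\in\Z^3 : v_1+v_2+v_3=0\}$ and $q=e^{i\hbar}$. The quantum torus Lie algebra has a basis $T_v$, for $v\in\tz\setminus\{0\}$, with
\[
[T_v,T_{v'}]=\{v\wedge v'\}\,T_{v+v'}\ ,\qquad \{n\}:=q^{n/2}-q^{-n/2}\ ,\qquad v\wedge v':=v_1v_2'-v_2v_1'\ .
\]
It acts projectively on the state space of each leg $\ell$ by operators $W_{v,\ell}$. The main theorem of Do and Parker~\cite[Theorem~15.1]{DP} states that $(W_{v,1}+W_{v,2}+W_{v,3})\T=0$. These equations fail for $\V$, and our purpose is to correct them.

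The correction uses two kinds of operators. The first is a framing change $S_{\theta,\ell}$, an ordered product over rational slopes that is written down in equation~\eqref{Sdef}. The second couples legs $1$ and $2$. With $r_v=W_{v,1}W_{-v,2}$ and $\epsilon(v)=s_1v_2-s_2v_1$, it is
\begin{equation}\label{Jdef}
J_\tau=\sum_{n\geq0}\sigma^n\sum_{v^1,\dots,v^n\in\Delta^\tau}\frac{r_{v^1}r_{v^2}\cdots r_{v^n}}{\epsilon(v^1)\,\epsilon(v^1+v^2)\cdots\epsilon(v^1+\dots+v^n)}\ ,
\end{equation}
where $\tau>0$ and $\Delta^\tau=\{v\in\tz : v_2>\tau v_1\text{ or }v_2=\tau v_1>0\}$. Each matrix entry of $J_\tau$ is a finite sum. Our main result is the following, which is the case $\tau=1$ of Theorem~\ref{main} and Corollary~\ref{sym}.

\begin{thm*}
Let $\mathcal J=(S_{-1,1}\,S_{2,2}\,S_{1/2,3})^{-1}J_1$. For arbitrary weights $s_1,s_2,s_3$, we have $\V=\mathcal J\,\T$ and
\[
\mathcal J\,(W_{v,1}+W_{v,2}+W_{v,3})\,\mathcal J^{-1}\,\V=0\qquad\text{for all }v\in\tz\setminus\{0\}\ .
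\]
These equations determine $\V$ up to a scalar.
\end{thm*}

The identities hold over the field of rational functions of the weights. Since $\mathcal J=1$ when $\sigma=0$, the theorem of Do and Parker is the Calabi--Yau specialisation. Theorem~\ref{toric} gives the corresponding result for toric graphs with any number of legs and loops.

Symmetries of $\T$ go back to the Ward identities of~\cite{ADKMV}, and Awata, Feigin and Shiraishi found their analogue for the refined vertex~\cite{AFS}. Ekholm, Longhi and Shende characterised $\T$ by skein-valued equations~\cite{ELS}, and such equations and Ward identities have been carried over to other toric Calabi--Yau threefolds in~\cite{HS,GZ}. None of these works treats the dependence on all three weights. That dependence was determined algorithmically by Maulik, Oblomkov, Okounkov and Pandharipande through their capped vertex~\cite{MOOP}, whose stable pairs series Maulik and Ranganathan proved to be a Laurent polynomial~\cite{MR}. Contour integrals for the box-counting vertex appear in~\cite{KN}, and some of the relevant Hodge integrals are evaluated in~\cite[Appendix~A]{GPS}. The closest predecessor of our formula is the two-leg formula of Kononov, Okounkov and Osinenko~\cite{KOO}. Their result holds in K-theory. Ours has three legs but is cohomological, and we do not prove a K-theoretic lift.

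Several of our ideas have known sources. Using properness to control poles is the method of~\cite{MOOP,KOO}. The series~\eqref{Jdef} solves a version of the equation of Arnaudon, Buffenoir, Ragoucy and Roche for fusion operators~\cite{ABRR}. The product defining $S_{\theta,\ell}$ is modelled on the dynamical Weyl groups of Etingof and Varchenko~\cite{EV} and the wall-crossing operators of Okounkov and Smirnov~\cite{OS}.

The setup occupies Sections~\ref{sec:state}--\ref{sec:vertex}.
\begin{itemize}
\item In Section~\ref{sec:state}, we fix conventions for the operators $W_{v,\ell}$.
\item In Sections~\ref{sec:rgw} and~\ref{sec:vertex}, we recall localisation for relative invariants and define $\V$. We allow fractional framings, for which the relative divisors are orbifolds.
\end{itemize}

The proofs occupy Sections~\ref{sec:framing}--\ref{sec:toric}.
\begin{itemize}
\item In Section~\ref{sec:framing}, we compute the framing change, and in Section~\ref{sec:cy}, we compute $\V$ to first order in $\sigma$.
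\item In Section~\ref{sec:parallel}, we choose framings for which two legs end on the same divisor. The dependence on the weights is then governed by a single operator, which is linear in $s_1,s_2,s_3$.
\item A linear operator is known once it is known to first order. In Section~\ref{sec:main}, we use this observation to prove the main theorem. In Section~\ref{sec:toric}, we glue vertices.
\end{itemize}

\section{The state space \texorpdfstring{$\HH$}{H} and the operators \texorpdfstring{$W_{v,\ell}$}{W}}\label{sec:state}

Put $u=i\hbar$, so that $q=e^u$. We work over $\mathbb K=\C(s_1,s_2,s_3)((u))$. An element of $\mathbb K$ is {\bf constant} if it lies in $\C((u))$, and {\bf linear} if it is a combination of $s_1,s_2,s_3$ with constant coefficients. All functions of $s$ below are homogeneous, so their poles are curves in $\mathbb P^2$. A series is {\bf regular} at a point of $\mathbb P^2$ if each of its $u$-coefficients is, and regular along a line if it is regular at the generic point of that line. These terms apply entrywise to vectors and operators.

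Let $\HH=\mathbb K[p_1,p_2,\dots]$ with $\deg p_d=d$. For $d>0$, put $\alpha_{-d}=p_d$ and $\alpha_d=d\,\partial/\partial p_d$. Write $|\nu\rangle$ for the Schur function of a partition $\nu$. The cut-and-join operator $K$ multiplies $|\nu\rangle$ by the sum of the contents of $\nu$. Each leg $\ell\in\Z/3$ has a copy $\HH_\ell$ of $\HH$, with variables $p_{d,\ell}$ and degree operator $d_\ell$. Vertices lie in the completion of $\HH_1\otimes\HH_2\otimes\HH_3$ with respect to degree.

For $v_\ell\neq0$, define an operator on $\HH_\ell$ by
\begin{equation}\label{Wdef}
W_{v,\ell}=(-1)^{v_{\ell+1}}\,q^{-yK}\alpha_{v_\ell}\,q^{yK}\ ,\qquad\text{where }y=v_{\ell+1}/v_\ell\ .
\end{equation}
For $v_\ell=0$ and $v_{\ell+1}=k\neq0$, let $W_{v,\ell}$ multiply $|\nu\rangle$ by
\[
\lambda_k(\nu)=(-1)^k\Big(\frac1{\{k\}}+\sum_{j\geq1}\big(q^{k(\nu_j-j+1/2)}-q^{k(-j+1/2)}\big)\Big)\ .
\]
In both cases, $W_{v,\ell}$ has degree $-v_\ell$, and equals $(-1)^{v_{\ell+1}}\mathcal E_{v_\ell}(v_{\ell+1}u)$ in the notation of Okounkov and Pandharipande. By~\cite[Equation~(2.17)]{OP},
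\begin{equation}\label{comm}
[W_{v,\ell},W_{v',\ell}]=\{v\wedge v'\}\,W_{v+v',\ell}\quad\text{if }v+v'\neq0\ ,\qquad [W_{v,\ell},W_{-v,\ell}]=v_\ell\ .
\end{equation}
The central terms cancel in $W_{v,1}+W_{v,2}+W_{v,3}$. By~\cite[Remark~13.1]{DP}, our operators are $i$ times those of Do and Parker.

\section{Relative Gromov--Witten invariants}\label{sec:rgw}

Let $T=(\C^*)^3$, with cocharacter basis $e_1,e_2,e_3$. Our targets are pairs $(Y,D)$, where $Y$ is a quasi-projective toric orbifold for $T$ and $D$ is a disjoint union of toric divisors. The primitive generators of the rays of $D$ lie in $\tz$, and the other rays are among the $e_j$. So $K_Y+D$ is trivial. Write $B_j$ for the divisor of the ray $e_j$. The orbifold points will be isolated and lie on $D$. Near such a point, $D$ is $[\C^2/\Z_m]$, where $\Z_m\subset SL_2$ acts faithfully on the normal line.

We use relative stable maps as constructed by Abramovich and Fantechi~\cite{AF}. Domains may be disconnected, each connected component has a contact point, and there are no other marked points. The components of $D$ are expanded independently, unless we say otherwise. A contact point of non-integral order lies at an orbifold point, in a twisted sector of $D$ that has age $1$ and is determined by the order. Hence the virtual dimension is the number of contact points of integral order. We constrain each of these to an invariant curve in $D$. The resulting invariants, defined by localisation, are homogeneous of degree $0$ in $s$. In partition functions, a component of genus $g$ with $n$ unlabelled contact points has weight $\hbar^{2g-2}u^n$.

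\subsection{Localisation and properness}

We rely on two standard facts.

\begin{itemize}
\item[(L)] \emph{The partition function is obtained from the contribution of the $T$-fixed maps with unexpanded target by applying one rubber operator for each component of $D$.} The rubber operator takes inner contact data to outer contact data. It is the identity plus the generating series of integrals of $1/c_1(\mathcal L)$ over moduli spaces of maps to the non-rigid projective completion of the normal bundle, where $\mathcal L$ is the line bundle that smooths the target. It depends only on the divisor and its normal bundle, with their $T$-action. This is relative virtual localisation~\cite{GP,GV}; for orbifolds, see~\cite[Appendix~A.1]{TY} and~\cite[Section~3]{CDW}.

\item[(P)] \emph{If the locus of maps satisfying the constraints is proper, the invariants are polynomial in $s$. If only its fixed locus under a two-dimensional subtorus $T'$ is proper, they are regular along the line $\mathbb P(\operatorname{Lie}T')$.} The second assertion is the localisation theorem for $T'$, which only inverts characters that are nontrivial on $T'$.
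\end{itemize}

A fixed map with unexpanded target consists of covers of invariant curves, together with components contracted to the origin of $\C^3=\langle e_1,e_2,e_3\rangle$ if this cone is present. The origin contributes $\exp F$, where
\begin{equation}\label{Fdef}
F=\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2}u^n}{n!}\int_{\overline{\mathcal M}_{g,n}}\frac{\Lambda(s_1)\Lambda(s_2)\Lambda(s_3)}{s_1s_2s_3}\prod_{j=1}^n\Big(\sum_{\ell,d}\frac{s_1s_2s_3\,p_{d,\ell}}{s_\ell(s_\ell-d\psi_j)}\Big)
\end{equation}
and $\Lambda(x)$ is the Euler class of the dual Hodge bundle twisted by the weight $x$. The unstable integrals are $\int_{\overline{\mathcal M}_{0,1}}(x-d\psi_1)^{-1}=x/d^2$ and $\int_{\overline{\mathcal M}_{0,2}}(x-d\psi_1)^{-1}(x'-d'\psi_2)^{-1}=(dx'+d'x)^{-1}$.

\subsection{Fractional framings}

Fix a leg $\ell$, and put $y=s_{\ell+1}/s_\ell$ and $z=s_{\ell+2}/s_\ell$. We omit the subscript $\ell$ from operators when only one leg is involved. For a fraction $\theta=a/m$ in lowest terms with $m>0$, define the framing vector
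\[
w_\ell(\theta)=-m\,e_\ell+a\,e_{\ell+1}+(m-a)\,e_{\ell+2}\ .
\]
The cone $\langle w_\ell(\theta),e_{\ell+1},e_{\ell+2}\rangle$ closes up the $\ell$th axis of $\C^3$ with a divisor $D=[\C^2/\Z_m]$ of normal weight $-s_\ell/m$. The axes $E^+=D\cap B_{\ell+1}$ and $E^-=D\cap B_{\ell+2}$ have classes $s_\ell(y+\theta)$ and $s_\ell(z+1-\theta)$. Put
\[
b(\theta)=-\frac{[E^+]}{[E^-]}=\frac{s_{\ell+1}+\theta s_\ell}{s_{\ell+1}+\theta s_\ell-\sigma}\ .
\]
The variable $p_d$ records a contact point of order $d/m$, constrained to $E^+$ when $m$ divides $d$.

A degree $d$ cover of the leg has $d$ automorphisms, and tangential deformations of weights $js_\ell/d$ for $1\leq j\leq d$. The first normal direction gives the weights $s_{\ell+1}+js_\ell/d$, which are obstructions for $0<j<d\theta$ and deformations for $d\theta\leq j\leq0$. The second is the same with $s_{\ell+2}$ and $1-\theta$. The node at the origin contributes $ds_\ell$ times the factor in~\eqref{Fdef}. Together with the constraint, these multiply to $(-1)^kA_\theta(d)$, where
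\begin{equation}\label{Adef}
A_\theta(d)=\frac{(-1)^k}{(d-1)!}\prod_{j=1}^{k}(dy+j)\prod_{j=1}^{d-1-k}(dz+j)\ ,\qquad k=\lfloor d\theta\rfloor\ .
\end{equation}
Here $\prod_{j=1}^k(x+j)$ means $\Gamma(x+k+1)/\Gamma(x+1)$ for every $k\in\Z$. We absorb the extra sign $(-1)^k$ into $p_d$, along with any numerical factor attached by convention to a twisted contact point. Then the leg acts by the substitution $A_\theta:p_d\mapsto A_\theta(d)p_d$. Formula~\eqref{Adef} makes sense for all real $\theta$. When $\theta$ increases to $j/d$, the factor $A_\theta(d)$ is multiplied by $b(j/d)$. Let $\Psi_\theta$ be the rubber operator of $D$.

For rational $\theta'\leq\theta$, the {\bf tube} $Y_{\theta,\theta'}$ has the two maximal cones $\langle w_\ell(\theta),e_{\ell+1},e_{\ell+2}\rangle$ and $\langle-w_\ell(\theta'),e_{\ell+1},e_{\ell+2}\rangle$. It is a sum of two line bundles over an orbifold line. We regard the second relative divisor as an input, use the constraint $B_{\ell+2}$ there, and call its rubber operator $\Psi^{\rm in}_{\theta'}$. The same count of weights shows that a degree $d$ cover contributes $\frac1d\prod_{d\theta'<j\leq d\theta}\frac{dy+j}{dz+d-j}$. After a numerical rescaling of the input variables that depends only on $\theta'$, the partition function of the tube is therefore
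\begin{equation}\label{tube}
\Psi_\theta A_\theta A_{\theta'}^{-1}\Psi^{\rm in}_{\theta'}\ .
\end{equation}

Let $N^{(m)}=\sum_{m\mid d}p_d\,\partial/\partial p_d$ be the operator counting parts divisible by $m$.

\begin{lemma}\label{rubber}
Let $\theta$ have denominator $m$, and put $N=N^{(m)}$.
\begin{enumerate}
\item[(a)] The operators $\Psi_\theta$, $\Psi^{\rm in}_\theta$ and $b(\theta)^{-N}\Psi_\theta\,b(\theta)^{N}$ preserve degree, have the form $1+O(u)$, and have entries in $\C[y,z][[u]]$.
\item[(b)] The operator $\Psi_\theta\Psi^{\rm in}_\theta$ is constant. For $\theta'\leq\theta$, the operator $\Psi_\theta A_\theta(\Psi_{\theta'}A_{\theta'})^{-1}$ is regular along $s_\ell=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $D$ contains no complete curve, each connected component of a rubber map lies over a point of $D$, and has equal total contact orders at its two ends. It contributes a multiple of $u^{2g-2+n}$ with $n\geq2$. By stability, at least one of these exponents is positive.

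The diagonal class of $D$ is a numerical multiple of $[E^+]\otimes[E^-]$. So in $\Psi_\theta$, the untwisted outer points are constrained to $E^+$ and the untwisted inner points to $E^-$. Twisted points lie on both axes. Every component therefore lies over the origin. The locus of such maps is proper, and on it $c_1(\mathcal L)$ is $-s_\ell/m$ plus a nilpotent class. Hence the $u$-coefficients of the entries lie in $\C[s_1,s_2,s_3,s_\ell^{-1}]$, and they have degree $0$. The argument for $\Psi_\theta^{\rm in}$ is identical. Conjugation by $b(\theta)^N$ exchanges $E^+$ with $-E^-$, so the argument applies to the third operator too.

A complete curve in the tube that is invariant under the subtorus $s_\ell=0$ lies in the zero section. By~(P), the operator~\eqref{tube} is regular along $s_\ell=0$. For $\theta'=\theta$, it has no other poles by~(a), so it is constant. It is also invertible, and (b) follows.
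\end{proof}

When $\sigma=0$, Mumford's relation reduces the rubber integrals of $D=\C^2$ to double Hurwitz numbers. The result, from~\cite[Section~6]{LLLZ}, is
\begin{equation}\label{cyrubber}
\Psi_0\cy=q^{-yK}\ .
\end{equation}

\section{The equivariant vertex \texorpdfstring{$\V$}{V}}\label{sec:vertex}

Close up all three axes of $\C^3$ with framing $0$, so that the framing vectors are $e_{\ell+2}-e_\ell$. This gives a smooth toric variety with three disjoint relative divisors $D_\ell\cong\C^2$. The {\bf equivariant vertex} $\V$ is its partition function, with all contact points constrained to the axes $E^+_\ell$. By~(L),
\begin{equation}\label{Vloc}
\V=\Big(\prod_{\ell=1}^3\Psi_{0,\ell}A_{0,\ell}\Big)\exp F\ .
\end{equation}
The topological vertex is $\T=\V\cy$. Up to the normalisation of the variables, it is the vertex of~\cite{LLLZ,DP} with constant term $1$.

\begin{lemma}\label{regular}
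The vertex $\V$ is regular along each line $s_\ell=0$.
\end{lemma}

\begin{proof}
By cyclic symmetry, consider the subtorus $T'$ given by $s_1=0$. Apart from the legs, an irreducible complete $T'$-invariant curve lies in a toric divisor whose ray belongs to $\operatorname{Lie}T'$. These divisors are $B_2$, $B_3$ and $D_3$, and the last is affine. In $B_2$ and $B_3$, the curves in question are $x_1=c$ with $c\neq0$, where $x_1$ is the first coordinate of $\C^3$. In $B_3$ they are not complete. In $B_2$ they meet $D_3$ away from $E_3^+=\{x_1=0\}$, so a map whose image contains one violates the constraints. Thus the constrained $T'$-fixed maps have image in the three legs, and (P) applies.
\end{proof}

\section{Framing change}\label{sec:framing}

For $t\in\mathbb Q$ with denominator $m$, put $w=w_\ell(t)$ and
\[
N_t=\sum_{k\geq1}\frac1{km}\,W_{kw,\ell}W_{-kw,\ell}=q^{tK}N^{(m)}q^{-tK}\ .
\]
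This operator is diagonalisable with integer eigenvalues, and vanishes in degrees less than $m$. For real $\theta$, define $S_\theta=S_{\theta,\ell}$ by
\begin{equation}\label{Sdef}
S_0=1\qquad\text{and}\qquad S_\theta\,S_{\theta'}^{-1}=\prod_{t\in\mathbb Q\cap(\theta',\theta]}\Big(\frac{s_{\ell+1}+ts_\ell}{s_{\ell+1}+ts_\ell-\sigma}\Big)^{N_t}\quad\text{for }\theta'<\theta\ ,
\end{equation}
with larger values of $t$ to the left. The product is finite in each degree, and $S_\theta\cy=1$.

\begin{prop}\label{framing}
For rational $\theta$, there is a constant invertible degree-preserving operator $c_\theta$ such that
\[
\Psi_\theta A_\theta=c_\theta\,S_\theta\,\Psi_0A_0\ .
\]
\end{prop}

\begin{proof}
Define $c_t=\Psi_t\cy\,q^{yK}$, so that $c_0=1$ by~\eqref{cyrubber}. Work in degree $n$. Take rationals $t'<t$ with no fraction of denominator at most $n$ strictly between them. Any rational is joined to $0$ by finitely many such steps. Put $b=b(t)$ and $N=N^{(m)}$, where $m$ is the denominator of $t$. Then $A_t=b^NA_{t'}$, so
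\[
c:=b^{-N}\,\Psi_tA_t\,(\Psi_{t'}A_{t'})^{-1}=(b^{-N}\Psi_tb^N)\,\Psi_{t'}^{-1}\ .
\]
By Lemma~\ref{rubber}, the first expression is regular along $s_\ell=0$ and the second is regular away from that line. So $c$ is constant. Setting $\sigma=0$ gives $c_t=c\,c_{t'}$. Hence every $c_t$ is constant, and
\[
c_t^{-1}\Psi_tA_t=(c_t^{-1}b^Nc_t)\;c_{t'}^{-1}\Psi_{t'}A_{t'}\ .
\]

It remains to show that $c_t^{-1}Nc_t=N_t$. By Lemma~\ref{rubber}(a), an entry of $\Psi_t$ between different eigenspaces of $N$ stays polynomial after multiplication by a nonzero power of $b=-(y+t)/(z+1-t)$. It therefore vanishes at $(y,z)=(-t,t-1)$. At this point, $\sigma=0$ and $\Psi_t=c_tq^{tK}$. So $c_tq^{tK}$ commutes with $N$, as required.
\end{proof}

Thus $S_{\theta_1,1}S_{\theta_2,2}S_{\theta_3,3}\V$ is the vertex with framings $\theta_1,\theta_2,\theta_3$, written in bases for which its value at $\sigma=0$ is $\T$.

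\section{Analysis of the Calabi--Yau line}\label{sec:cy}

On the line $\sigma=0$, we have $\epsilon(v)=s\wedge v$, which is unchanged by cyclic permutations of the coordinates. Put
\[
\Delta_\ell=\{v\in\tz : v_\ell<0,\ v_{\ell+1}>0,\ v_{\ell+2}\geq0\}\ .
\]
These three sets are disjoint, and their union contains exactly one of $\pm v$ for each $v\neq0$.

Let $\Phi=A_{0,1}A_{0,2}A_{0,3}F$. Its coefficients are Laurent polynomials in $s$, except for the genus zero coefficients of the monomials $p_{d,\ell}\,p_{d',\ell+1}$. By cyclic symmetry, it is enough to describe these for $\ell=1$.

\begin{lemma}\label{annulus}
Let $v=(-d,d',d-d')$. The genus zero coefficient of $p_{d,1}p_{d',2}$ in $\Phi$ is $\phi_v$ if $d<d'$, and $\big(1-\frac{d\sigma}{\epsilon(v)}\big)\phi_v$ if $d\geq d'$. Here $\phi_v\in\C[s_1^{\pm1},s_2^{\pm1},s_3]$ takes the value $(-1)^{d-1}/\max(d,d')$ at $s=v$.
\end{lemma}

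\begin{proof}
We have $\epsilon(v)=d's_1+ds_2$, and the coefficient is
\[
-\frac{s_1}{\epsilon(v)\,d!\,(d'-1)!}\prod_{j=0}^{d-1}\Big(\frac{ds_3}{s_1}+j\Big)\prod_{j=1}^{d'-1}\Big(\frac{d's_1}{s_2}+j\Big)\ .
\]
If $d<d'$, the factor $j=d$ of the second product is $\epsilon(v)/s_2$. If $d\geq d'$, the factor $j=d-d'$ of the first product is $(d\sigma-\epsilon(v))/s_1$. At $s=v$, we have $ds_3/s_1=d'-d$ and $d's_1/s_2=-d$, and the other factors give the stated value.
\end{proof}

The first assertion of the next proposition is the invariance theorem of~\cite{LLLZ}.

\begin{prop}\label{firstorder}
The vertex $\T$ is constant, and
\[
\frac{\V-\T}{\sigma}\bigg\rvert_{\sigma=0}=\sum_{\ell=1}^3\sum_{v\in\Delta_\ell}\frac{W_{v,\ell}W_{-v,\ell+1}}{\epsilon(v)}\,\T\ .
\]
\end{prop}

\begin{proof}
By~\eqref{Vloc}, $\V$ is regular at the irrational points of the line $\sigma=0$. Let $P$ be a rational point. By cyclic symmetry, assume that $P$ is represented by a vector of $\Delta_1$, so that $s_1s_2\neq0$ at $P$. Put
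\[
\Phi_P=\sum_{v\in\Delta_1,\ [v]=P}\frac{v_1\phi_v}{\epsilon(v)}\,p_{-v_1,1}\,p_{v_2,2}\qquad\text{and}\qquad\Omega=\Psi_{0,1}\Psi_{0,2}\,\Phi_P\,(\Psi_{0,1}\Psi_{0,2})^{-1}\ .
\]
Then $\V=\exp(\sigma\Omega)R$, where $R=\Psi_{0,1}\Psi_{0,2}\Psi_{0,3}\exp(\Phi-\sigma\Phi_P)$. By Lemmas~\ref{rubber} and~\ref{annulus}, the only possible pole of $R$ through $P$ is the line $s_3=0$. But $R=\exp(-\sigma\Omega)\V$ is regular along that line by Lemma~\ref{regular}. So $R$ is regular at $P$.

It follows that $\T=R\cy$ is regular at $P$. As $P$ was arbitrary, $\T$ is constant. Moreover, $(R-\T)/\sigma$ is regular at $P$, so the left side of the proposition has the same polar part at $P$ as $\Omega\cy\T$. The pole is simple, and at $P$ we have $v_1\phi_v=(-1)^{v_1}=(-1)^{v_2+v_3}$. By~\eqref{Wdef} and~\eqref{cyrubber}, this polar part is $\sum_{[v]=P}W_{v,1}W_{-v,2}\T/\epsilon(v)$, summed over $v\in\Delta_1$. The difference of the two sides is thus regular on the whole line and homogeneous of degree $-1$, so it vanishes.
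\end{proof}

Part (a) of the following proposition is due to Do and Parker~\cite[Section~15]{DP}. We include a short proof from~\eqref{Fdef}, which confirms the signs in our conventions.

\begin{prop}\label{ward}
\begin{enumerate}
\item[(a)] The common kernel of the operators $W_{v,1}+W_{v,2}+W_{v,3}$ is spanned by $\T$.
\item[(b)] Write $\T=\sum_\nu\T_\nu\otimes|\nu\rangle$. The projections of the $\T_\nu$ span any finite sum of bigraded pieces of $\HH_1\otimes\HH_2$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $v=(v_1,v_2,-n)$ with $v_1,v_2>0$, and let $\Phi_v$ be the value of $\Phi\cy$ at $s=v$. Evaluating~\eqref{Vloc} at this point, we see that $\sum_\ell W_{v,\ell}\T=0$ is equivalent to
\[
(-1)^{v_2}v_1\frac{\partial\Phi_v}{\partial p_{v_1,1}}+(-1)^{n}v_2\frac{\partial\Phi_v}{\partial p_{v_2,2}}=(-1)^{v_1-1}p_{n,3}\ .
\]
At $s=v$, the variables $p_{v_1,1}$ and $p_{v_2,2}$ enter $\Phi$ through the same class $s_1s_2s_3/(1-\psi)$, with coefficients $A_{0,\ell}(v_\ell)/v_\ell^2$. We also have
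\[
(-1)^{v_1-1}\frac{A_{0,1}(v_1)}{v_1}=\frac{A_{0,2}(v_2)}{v_2}=\frac{(n-1)!}{v_1!\,v_2!}\ .
\]
So the contributions of all terms of $F$ that are regular at $v$ cancel. The remaining terms are the genus zero terms in $p_{n,3}p_{v_1,1}$ and $p_{v_2,2}p_{n,3}$. By Lemma~\ref{annulus}, their coefficients in $\Phi_v$ are $(-1)^{n-1}/n$ and $(-1)^{v_2-1}/n$, which gives the identity.

By cyclic symmetry, the equation holds for every $v$ with two positive coordinates. A vector with some coordinate at least $2$ is a sum of two non-parallel vectors of this kind. Any nonzero vector is in turn a sum of two non-parallel vectors with some coordinate at least $2$. By~\eqref{comm}, the equation holds for all $v$.

Now let $X=\sum_\nu X_\nu\otimes|\nu\rangle$ be any element of the common kernel, and let $\langle\emptyset|$ take the constant term on $\HH_1\otimes\HH_2$. The equation for $v=(0,-k,k)$ with $k>0$ gives $\alpha_k\langle\emptyset|X=(-1)^k\{k\}^{-1}\langle\emptyset|X$. So $\langle\emptyset|X$ is a multiple of
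\begin{equation}\label{oneleg}
\exp\sum_{k\geq1}\frac{(-1)^kp_{k,3}}{k\{k\}}\ .
\end{equation}
For $v=(k,-k,0)$ with $k\neq0$, put
\[
\beta_k=W_{v,1}+W_{v,2}=(-1)^kq^K\alpha_kq^{-K}\otimes1+1\otimes\alpha_{-k}\ .
\]
These operators commute. Monomials in their degree-lowering summands, composed with $\langle\emptyset|$, form a basis of the graded dual of $\HH_1\otimes\HH_2$. By induction on degree, every element of the graded dual is therefore $\langle\emptyset|\Pi(\beta)$ for some polynomial $\Pi$. The equations for these $v$ give
\[
\langle\emptyset|\Pi(\beta)X_\nu=\Pi(-\lambda(\nu))\,\langle\emptyset|X_\nu\ .
\]
So $X$ is determined by $\langle\emptyset|X$, which proves (a).

For (b), suppose that $\langle\emptyset|\Pi(\beta)$ kills every $\T_\nu$. Each Schur coefficient of~\eqref{oneleg} is nonzero, since its leading term in $u$ comes from a power of $p_1$. So $\Pi(-\lambda(\nu))=0$ for all $\nu$. For $\nu$ with at most $n$ parts, $\lambda_k(\nu)$ is the power sum $\sum_{j\leq n}x_j^k$ of $x_j=q^{\nu_j-j+1/2}$, up to a sign and an additive constant. These points $x$ are Zariski dense. Any $n$ power sums with distinct nonzero exponents are algebraically independent, because their Jacobian is nonzero. Taking $n$ large gives $\Pi=0$.
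\end{proof}

\section{Analysis of two parallel legs}\label{sec:parallel}

For real $\tau>0$, put
\[
(\theta_1,\theta_2,\theta_3)=\Big(-\tau,\ 1+\frac1\tau,\ \frac1{1+\tau}\Big)\qquad\text{and}\qquad\V_\tau=S_{\theta_1,1}S_{\theta_2,2}S_{\theta_3,3}\V\ .
\]
The framings of legs $1$ and $2$ then point along $(-1,-\tau,1+\tau)$, and that of leg $3$ points the opposite way. For these framings, the first order term only involves two legs.

\begin{lemma}\label{firstparallel}
\[
\frac{\V_\tau-\T}{\sigma}\bigg\rvert_{\sigma=0}=\sum_{v\in\Delta^\tau}\frac{r_v}{\epsilon(v)}\,\T
\]
\end{lemma}

\begin{proof}
The first order term of the factor $b(t)^{N_t}$ on leg $\ell$ is the sum of $W_{v,\ell}W_{-v,\ell}/\epsilon(v)$ over those $v$ with $v_\ell<0$ and $-v_{\ell+1}/v_\ell=t$. The slopes that occur are $t\in(-\tau,0]$ on leg $1$, with a minus sign, and $t\in(0,\theta_\ell]$ on legs $2$ and $3$.

Fix $v\in\Delta_1\cup\Delta_2\cup\Delta_3$, and put $a_\ell=W_{v,\ell}$ and $\bar a_\ell=W_{-v,\ell}$. Add the terms above that belong to $\pm v$ to the term from Proposition~\ref{firstorder}. The resulting coefficient of $1/\epsilon(v)$ is shown in the middle column below. The last column has the same action on $\T$, since $\sum a_\ell$ and $\sum\bar a_\ell$ annihilate $\T$.
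\[
\begin{array}{l|l|r}
v\in\Delta_1 & a_1\bar a_2 & a_1\bar a_2\\
v\in\Delta_2 & a_2\bar a_3+a_2\bar a_2 & -\bar a_1a_2\\
v\in\Delta_3,\ v_2<\tau v_1 & a_3\bar a_1+\bar a_1a_1 & -\bar a_1a_2\\
v\in\Delta_3,\ v_2\geq\tau v_1 & a_3\bar a_1+a_3\bar a_3-\bar a_2a_2 & a_1\bar a_2
\end{array}
\]
In the first and last rows, $v\in\Delta^\tau$ and we obtain $r_v/\epsilon(v)$. In the other rows, $-v\in\Delta^\tau$ and we obtain $r_{-v}/\epsilon(-v)$.
\end{proof}

For the rest of this section, let $\tau=m_2/m_1$ with $m_1,m_2\geq2$ coprime, and put
\[
w=(-m_1,-m_2,m_1+m_2)=w_1(\theta_1)=w_2(\theta_2)=-w_3(\theta_3)\ .
\]
Consider the toric orbifolds with the following maximal cones, relative to the divisors $D_\pm$ of the rays $\pm w$.
\begin{align*}
M&:\quad\langle e_1,e_2,e_3\rangle,\quad\langle w,e_2,e_3\rangle,\quad\langle w,e_3,e_1\rangle,\quad\langle-w,e_1,e_2\rangle\\
M'&:\quad\langle\pm w,e_2,e_3\rangle,\quad\langle\pm w,e_3,e_1\rangle
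\end{align*}
The divisor $D_+$ and its normal bundle are the same in both. It has two fixed points, of orders $m_1$ and $m_2$, at which legs $1$ and $2$ of $M$ end. They are joined by the only complete curve $C\subset D_+$, on which the normal bundle has degree $1/(m_1m_2)$. The orbifold $M'$ is a $\mathbb P^1$-bundle over $D_+$.

Put $\kappa=d_1/m_1+d_2/m_2$, and let $\FF$ be the finite-dimensional quotient of $\HH_1\otimes\HH_2$ by the bidegrees with $\kappa\geq1$. On $\FF$, the value of $\kappa$ determines the bidegree. Monomials in $\FF$ are exactly the contact data along $D_+$ of total order less than $1$, since all such contact points are twisted. A rubber map of class $k[C]$ increases the total order $\kappa$ by $k/(m_1m_2)$. So the rubber operator of $D_+$ defines an operator $\Psi_+$ on $\FF$, which is block triangular with respect to $\kappa$. Finally, put
\[
L=s_2d_1+s_1d_2\ .
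\]

\begin{lemma}\label{master}
\begin{enumerate}
\item[(a)] The projection of $\Psi_+\Psi_{\theta_3,3}\,A_{\theta_1,1}A_{\theta_2,2}A_{\theta_3,3}\exp F$ to $\FF$ is constant, in every degree $d_3$.
\item[(b)] The block diagonal part of $\Psi_+$ is $c\,\Psi_{\theta_1,1}\Psi_{\theta_2,2}$, with $c$ constant and invertible.
\item[(c)] The operator $\Psi_+L\Psi_+^{-1}$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Projection along $w$ makes $M$ and $M'$ proper over an affine toric surface. Away from the fixed point of that surface, both are $\mathbb P^1$-bundles with $D_+$ as a section. A non-constant connected curve in such a fibre has total contact order at least $1$ with $D_+$. Hence all maps of total contact order less than $1$ with $D_+$ land in the central fibre, and their moduli spaces are proper. By~(L), the expression in (a) is the partition function of $M$. It has degree $0$, so it is constant by~(P).

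The block diagonal part $\Psi_+^0$ counts rubber maps of class $0$. It is therefore the rubber operator of the disjoint union of the two affine charts of $D_+$, expanded simultaneously. Consider the disjoint union of the tubes $Y_{\theta_1,\theta_1}$ and $Y_{\theta_2,\theta_2}$ for legs $1$ and $2$, with the two output divisors expanded simultaneously. On $\FF$, its partition function is $\Psi_+^0\Psi^{\rm in}_{\theta_1,1}\Psi^{\rm in}_{\theta_2,2}$. These tubes are $\mathbb P^1$-bundles over affine orbifolds and all contact points are twisted, so the moduli spaces are proper. The partition function is thus constant, and it has the form $1+O(u)$. Now (b) follows from Lemma~\ref{rubber}(b). In particular, $\Psi_+$ is invertible.

In $M'$, regard $D_-$ as the input, with rubber operator $\Psi_-$. This operator is also triangular on $\FF$, with diagonal part $1+O(u)$. The unexpanded part of a fixed map covers the two invariant fibres, with total degrees $d_1$ and $d_2$. These covers act as the identity, as in~\eqref{tube} with $\theta'=\theta$. So the partition function of $M'$ is $\Psi_+\Psi_-$, and it is constant and invertible.

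Now insert the class $\pi_*f^*\gamma$ of complex degree $1$, where $\pi$ is the universal curve, $f$ is the universal map to $M'$, and $\gamma=m_1[D_+][B_2]$. By~(P), the resulting operator is linear. On a component of the fixed locus, $f$ has image in a union of invariant curves, on which $\gamma$ vanishes non-equivariantly. So $\pi_*f^*\gamma$ restricts to a scalar, namely the integral of $\gamma$ over the image cycle.

The class $\gamma$ vanishes at every fixed point except $\langle w,e_2,e_3\rangle$. There, the stabiliser has order $m_1$, and $[D_+]$ and $[B_2]$ restrict to $-s_1/m_1$ and $s_2-\tau s_1$. Hence $\gamma$ has integral $s_2-\tau s_1$ over the first invariant fibre, $-s_1/m_1$ over $C$, and $0$ over the other complete invariant curves. If $\kappa_+$ is the total outer contact order, the multiplicity of $C$ in the image cycle is $k=m_1m_2\kappa_+-m_2d_1-m_1d_2$. So the scalar is
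\[
d_1(s_2-\tau s_1)-\frac{ks_1}{m_1}=s_2d_1+s_1d_2-m_2s_1\kappa_+\ .
\]
We conclude that $\Psi_+L\Psi_--m_2s_1\kappa\,\Psi_+\Psi_-$ is linear. Multiplying on the right by the constant operator $(\Psi_+\Psi_-)^{-1}$ gives (c).
\end{proof}

\section{Symmetries of the equivariant vertex}\label{sec:main}

Order the bidegrees $(d_1,d_2)$ first by $\tau d_1+d_2$, and then by $d_2$. Each has finitely many predecessors. The operator $r_v$ has bidegree $(-v_1,v_2)$, so it raises this order exactly when $v\in\Delta^\tau$, and $[L,r_v]=\epsilon(v)r_v$. The series $J_\tau$ of equation~\eqref{Jdef} is therefore well defined and invertible on the completed state space. It is the unique unitriangular solution of
\begin{equation}\label{abrr}
[L,J]=\sigma J\sum_{v\in\Delta^\tau}r_v\ .
\end{equation}

\begin{thm}\label{main}
For every real $\tau>0$, we have $\V_\tau=J_\tau\,\T$.
\end{thm}

\begin{proof}
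In a fixed degree $(d_1,d_2,d_3)$, neither side changes when $\tau$ is decreased slightly. So we may assume that $\tau=m_2/m_1$, with $m_1$ and $m_2$ coprime and so large that this degree has $\kappa<1$. It then suffices to prove the identity after projecting to $\FF$. Define a triangular operator on $\FF$ by
\[
J=c_{\theta_1,1}^{-1}\Psi_{\theta_1,1}\;c_{\theta_2,2}^{-1}\Psi_{\theta_2,2}\;\Psi_+^{-1}\ .
\]
The factors to the left of $\Psi_+^{-1}$ commute with $L$. By equation~\eqref{Vloc}, Proposition~\ref{framing} and Lemma~\ref{master},
\begin{equation}\label{twofacts}
J^{-1}\V_\tau\ \text{ is constant}\qquad\text{and}\qquad H:=J^{-1}LJ\ \text{ is linear.}
\end{equation}
Both properties persist when $J$ is multiplied on the right by a constant invertible triangular operator. We use this freedom twice.

First, the diagonal part of $J$ is constant by Lemma~\ref{master}(b), so we can make $J$ unitriangular. Then $H-L$ is strictly triangular, and $[L,J]=J(H-L)$. Solving this equation recursively only introduces the denominators $\epsilon(v)$, so $J$ and $J^{-1}$ are regular along $\sigma=0$.

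Second, setting $\sigma=0$ in~\eqref{twofacts} shows that $J^{-1}\cy\T$ is constant. By Proposition~\ref{ward}(b), the operator $J\cy$ is constant, so we can make it the identity. Then $J^{-1}\V_\tau=\T$.

Now $H-L$ is linear and vanishes at $\sigma=0$, so $H=L+\sigma h$ with $h$ constant. Write $h=\sum_{v\in\Delta^\tau}h_v$, where $h_v$ has bidegree $(-v_1,v_2)$. The equation $[L,J]=\sigma Jh$ gives
\[
J=1+\sigma\sum_v\frac{h_v}{\epsilon(v)}+O(\sigma^2)\ .
\]
Comparing $\V_\tau=J\T$ with Lemma~\ref{firstparallel}, we find that $\sum_v(h_v-r_v)/\epsilon(v)$ annihilates $\T$ on the line $\sigma=0$. By Proposition~\ref{ward}(b), this operator vanishes on $\FF$. Its summands have distinct bidegrees, so $h_v=r_v$ for all $v$. Thus $J$ solves~\eqref{abrr}, and $J=J_\tau$ on $\FF$.
\end{proof}

Together with Proposition~\ref{ward}(a) and equation~\eqref{comm}, this gives the symmetries.

\begin{cor}\label{sym}
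Let $\mathcal J=(S_{\theta_1,1}S_{\theta_2,2}S_{\theta_3,3})^{-1}J_\tau$. Then
\[
T_v\longmapsto\mathcal J\,(W_{v,1}+W_{v,2}+W_{v,3})\,\mathcal J^{-1}
\]
is a representation of the quantum torus Lie algebra that reduces to the representation of Do and Parker at $\sigma=0$. Its space of invariants is spanned by $\V=\mathcal J\T$.
\end{cor}

The twist cannot be omitted. Both $\V$ and $\T$ have constant term $1$, while the coefficient of $p_{1,1}p_{1,2}$ in Proposition~\ref{firstorder} is $-1/(s_1+s_2)$. So $\V$ is not a multiple of $\T$.

As a check, take $1<\tau\leq2$. The bidegrees preceding $(1,0)$ are $(0,0)$ and $(0,1)$, and the coefficient of $p_{1,1}$ in $J_\tau\T$ is
\[
-\frac1{\{1\}}\Big(1-\frac\sigma{s_2}-\frac\sigma{s_2-s_1}+\frac{\sigma^2}{(s_2-s_1)s_2}\Big)\ .
\]
The coefficient of $p_{1,1}$ in $\V$ has no poles, so it equals $-1/\{1\}$. In degree $1$, the operator $S_{-\tau,1}$ is $(1-\frac\sigma{s_2})(1-\frac\sigma{s_2-s_1})$. The two sides agree.

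\begin{remark}
The series $\exp F$ is the vertex term in the localisation formula for every smooth toric threefold. It differs from $\V$ by the invertible operators $\Psi_{0,\ell}A_{0,\ell}$ on the individual legs, which are determined by the theory of local curves~\cite{BP,MOOP}. Conjugating by these operators transfers Corollary~\ref{sym} to $\exp F$, and similarly to the capped vertex of~\cite{MOOP}.
\end{remark}

\section{Toric Calabi--Yau threefolds}\label{sec:toric}

Let $X$ be a smooth semi-projective toric Calabi--Yau threefold, with ray generators of coordinate sum $1$. The edges of a moment polyhedron project to the planar toric graph in $(\mathfrak t^2)^*$, whose faces correspond to the rays $\rho$. At each vertex, we use the three rays as a positively oriented basis $e_1,e_2,e_3$. Edge $\ell$ then leaves the vertex in the direction of the covector $v\mapsto v_\ell$. Neither $\sigma$ nor $\wedge$ depends on the vertex. For a face $\rho$, put $\epsilon_\rho(v)=\det(s,v,\rho)$, so that $\epsilon$ belongs to the face between edges $1$ and $2$.

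Fix $\xi\in\mathfrak t^2$ of irrational slope, such that the vertices $x$ have distinct heights $-\langle x,\xi\rangle$. Give each half-edge the framing $\theta=-\xi_{\ell+1}/\xi_\ell$, and put $G_\theta=S_\theta\Psi_0A_0$. Cut off the legs along two horizontal lines, one below and one above all vertices.

Define the $T$-equivariant partition function $Z_X$ by the localisation formula. It has a copy of $\exp F$ at each vertex, the contribution of covers on each compact edge, and $G_\theta$ on each leg. By Proposition~\ref{framing}, other framings of the legs only insert the operators $S_\theta$ and constants. Degree $d$ on an edge or leg of lattice length $\lambda$ has weight $Q^{\lambda d}$, and we work $Q$-adically over the Novikov field of $\mathbb K$.

\subsection{The gluing formula}

\begin{lemma}\label{glue}
The partition function $Z_X$ is the contraction of the framed vertices $S_{\theta_1,1}S_{\theta_2,2}S_{\theta_3,3}\V$, with the weights $Q^{\lambda d}$, by a constant nondegenerate pairing on each compact edge. Under this pairing, the adjoint of $W_v$ at one end is $-W_v$ at the other.
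\end{lemma}

\begin{proof}
Suppose that the edge has normal bundle $\mathcal O(-a)\oplus\mathcal O(a-2)$, and mark the data at its far end with primes. Then $v'_\ell=-v_\ell$ and $v'_{\ell+1}=(1-a)v_\ell-v_{\ell+1}$, while $y'=a-2-z$, $z'=-a-y$ and $\theta'=\theta+1-a$. Covers of the edge contract the two copies of $\exp F$ by Wick's rule, pairing $p_d$ with $p'_d$ to give
\[
\frac{(-1)^dd}{(d-1)!^2}\prod_{j=1}^{ad-1}(dy+j)\prod_{j=1}^{(2-a)d-1}(dz+j)=-(-1)^{(1-a)d}\,d\,A_\theta(d)A'_{\theta'}(d)\ .
\]
Let $(\cdot,\cdot)$ be the Wick pairing with $(p_d,p_d')=-(-1)^{(1-a)d}d$. The framed vertices are then contracted by $(A_\theta G_\theta^{-1}\,\cdot\,,A'_{\theta'}G_{\theta'}'^{-1}\,\cdot\,)$.

In a fixed degree, we may replace $\theta$ by a nearby rational number with large denominator. Then $G_\theta A_\theta^{-1}=c_\theta^{-1}\Psi_\theta$. Up to the constants $c_\theta$ and $c'_{\theta'}$, the tensor inverse to our pairing is $\Psi_\theta\Psi'_{\theta'}\exp\sum_dp_dp_d'/(p_d,p_d')$. This is the partition function of $Y_{\theta,\theta}$ with both ends read as outputs: a cover contributes $\hbar^{-2}u^2/d=-1/d$, and the signs absorbed into $p_d$ and $p'_d$ multiply to $(-1)^{(1-a)d}$. It is constant by Lemma~\ref{rubber}(b).

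We may therefore evaluate the pairing at $s=v$, for any $v\in\tz$ with $v_\ell\neq0$. There it is $(q^{yK}\cdot\,,q^{y'K}\cdot\,)$. The adjoint of $\alpha_k$ for $(\cdot,\cdot)$ is $-(-1)^{(1-a)k}\alpha_{-k}$, so~\eqref{Wdef} gives the last assertion for these $v$. The other $v$ follow by taking commutators.
\end{proof}

Each edge or leg now has a single state space with operators $W_v$. It is the Fock space at its lower end, or the contragredient of the Fock space at its upper end. The state space of a horizontal line is the tensor product over the edges that it meets. We regard $Z_X$ as an operator from the state space of the bottom line to that of the top line.

\subsection{The twist of a horizontal line}

Suppose that a horizontal line avoids the vertices and meets the graph at $x_1,\dots,x_n$. Number these points so that $\langle x_{k+1}-x_k,v\rangle$ is a positive multiple of $v\wedge\xi$, and let $\epsilon_k$ belong to the face between $x_k$ and $x_{k+1}$. Introduce formal monomials $\zeta_k^v$ for $1\leq k<n$, and let $\partial_k$ be the derivation that multiplies $\zeta_k^v$ by $\epsilon_k(v)$. Put
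\[
W_v^{(j)}=Q^{-\langle x_j,v\rangle}(\zeta_j\cdots\zeta_{n-1})^v\,W_v\qquad\text{and}\qquad R_k=\sum_{i\leq k<j}\ \sum_{v\wedge\xi>0}W_v^{(i)}W_{-v}^{(j)}\ ,
\]
where $W_v^{(j)}$ acts on the $j$th factor.

\begin{lemma}\label{fusion}
There is a unique series $J$ in the monomials $\zeta_k^v$ with $v\wedge\xi>0$ that has constant term $1$ and satisfies $\partial_kJ=\sigma JR_k$ for all $k$. It converges $Q$-adically at $\zeta=1$.
\end{lemma}

\begin{proof}
Consider a term $\prod_k\zeta_k^{v^k}$ in a product of the operators $R_k$, and put $v^0=v^n=0$. Its power of $Q$ is a positive combination of the numbers $v^k\wedge\xi\geq0$. If that power is bounded, then $v^j-v^{j-1}=\mu_j\xi+O(1)$ with $\sum\mu_j=0$. The $j$th degree changes by a positive multiple of $\mu_j$, up to a bounded amount. Degrees are nonnegative, so only finitely many exponents occur once the input or the output degree is fixed. This gives convergence and justifies recursion on the exponents.

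We next check that $\partial_kR_l-\partial_lR_k+\sigma[R_k,R_l]=0$ for $k<l$. Sum the operators $W_v^{(j)}$ over each of the blocks $j\leq k$, $k<j\leq l$ and $j>l$. With subscripts indicating blocks, $R_k=r_{12}+r_{13}$ and $R_l=r_{13}+r_{23}$, so
\[
[R_k,R_l]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\ .
\]
The non-central terms are $W_a\otimes W_b\otimes W_c$, with $a+b+c=0$, $b\neq0$ and $a\wedge\xi>0>c\wedge\xi$. By~\eqref{comm}, such a term has coefficient $\{a\wedge c\}$ in the middle bracket. It has coefficient $-\{a\wedge c\}$ in exactly one of the other two, according to the sign of $b\wedge\xi$. So these terms cancel. The central terms cancel against $\partial_kR_l-\partial_lR_k$, because
\[
\epsilon_{j-1}(v)-\epsilon_j(v)=\sigma\,[W^{(j)}_v,W^{(j)}_{-v}]\ .
\]
At a vertex, this is the identity $\det(s,v,e_{\ell+1}-e_{\ell+2})=\sigma v_\ell$.

Finally, let $(\partial,R)$ be a generic complex linear combination of the pairs $(\partial_k,R_k)$. The equation $\partial J=\sigma JR$ determines $J$ recursively. By the identity just proved, $\partial_kJ-\sigma JR_k$ solves the same equation with constant term $0$, so it vanishes.
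\end{proof}

Write $J_{\rm bot}$ and $J_{\rm top}$ for these operators on the bottom and top lines, evaluated at $\zeta=1$.

\begin{thm}\label{toric}
We have
\[
Z_X=J_{\rm top}\,\big(Z_X\cy\big)\,J_{\rm bot}^{-1}\ .
\]
Moreover, for every nonzero $v\in\tz$, the operator $Z_X$ intertwines the operators $J\big(\sum_jW_v^{(j)}\big)J^{-1}$ of the bottom and top lines, evaluated at $\zeta=1$.
\end{thm}

\begin{proof}
By Lemma~\ref{glue}, it suffices to treat a horizontal strip containing one vertex. Let $Z$ be the operator of the strip, and put $O=Z\cy$. The factors $Q^{-\langle x,v\rangle}$ ensure that the weights $Q^{\lambda d}$ intertwine the operators $W_v^{(j)}$ along each edge. By Proposition~\ref{ward}(a), $O$ also intertwines their sums over the edges that meet the vertex. So the second assertion follows from the first.

One boundary line of the strip meets two edges of the vertex, say at $x_k$ and $x_{k+1}$. Let $J$ be the series of that line, and let $J^{[k]}$ be its part that only involves $\zeta_k$. Then $\partial_kJ^{[k]}=\sigma J^{[k]}r$, where $r=\sum_{v\wedge\xi>0}W_v^{(k)}W_{-v}^{(k+1)}$. Write $J=J^{[k]}\widetilde J$. The series $\widetilde J$ is determined recursively, starting from $1$, by $\partial_j\widetilde J=\sigma\widetilde JR_j$ for $j\neq k$. At $\zeta_k=1$, the operator $O$ intertwines these $R_j$ with those of the other boundary line. Hence it intertwines $\widetilde J$ with the series of the other line.

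Suppose that the two edges go up. They are edges $1$ and $2$, in this order, for a labelling in which $\xi$ is a positive multiple of $(-1,-\tau,1+\tau)$. Then $\Delta^\tau=\{v: v\wedge\xi>0\}$, and Theorem~\ref{main} gives $Z=J^{[k]}O$. So
\[
ZJ_{\rm bot}=J^{[k]}\widetilde JO=J_{\rm top}O\ .
\]

Suppose that the two edges go down. Then Theorem~\ref{main} applies with $-\xi$ in place of $\xi$, and edge $2$ precedes edge $1$. Taking the adjoint of~\eqref{Jdef} reverses the order of the factors, and replacing each $v$ by $-v$ changes the sign of each $\epsilon$. The result is the solution of $\partial_kJ'=-\sigma rJ'$ with constant term $1$, which is $(J^{[k]})^{-1}$. So $Z=O(J^{[k]})^{-1}$, and
\[
ZJ_{\rm bot}=O\widetilde J=J_{\rm top}O\ .\qedhere
\]
\end{proof}

\end{document}
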